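\documentclass[prl,onecolumn,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{Does a driven first-order transition reach the imaginary fixed point?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An imaginary fixed point of the $\varphi^3$ theory has been argued, from an expansion about six dimensions, to govern first-order transitions driven near their spinodal. We determine the scaling rigorously for the Langevin $\phi^4$ model on the infinite lattice in $d=1,2,3$, with noise strength $T$ and sweep rate $R$. Uniformly as $R\to0$ and $T\ln(1/R)\to0$, the order parameter follows the mean-field curve and then jumps. The field of the jump is given by one universal function, defined by a real least-action problem, which crosses over from the $R^{2/3}$ law to a logarithmic law. The transition occurs while the dimensionless cubic coupling is at most of order $1/\ln(1/R)$. In this regime the imaginary fixed point is therefore not reached.
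\end{abstract}

\maketitle

A first-order phase transition (FOPT) driven by a field rising at a rate $R$ shows hysteresis. Without noise, it takes place beyond the spinodal point by an amount proportional to $R^{2/3}$ \cite{Jung}. Zhong and Chen \cite{ZC} proposed that fluctuations replace this exponent by one that belongs to an imaginary fixed point of the $\varphi^3$ theory, that of the Yang--Lee edge \cite{Fisher}. A real coupling, however, diverges at a finite renormalization-group scale $l_s$. Zhong \cite{Z12} argued, to leading order in $6-d$, that the nucleation barrier vanishes at $l_s$ and that the flow then continues to the fixed point. The theory has since been developed further \cite{Z17} and supported by data collapses in which the couplings are varied with $R$ \cite{Z24}. On the other hand, the Yang--Lee point of the metastable free energy has been argued to lie at a complex field \cite{AMS}. Recent simulations at fixed couplings and low temperature find mean-field behavior in fast sweeps and nucleation in slow ones \cite{Sieke}. Noisy sweeps have been analyzed for one degree of freedom \cite{Kurk,HB} and, with droplet theory, near coexistence \cite{TD}. Rigorous weak-noise estimates exist for fields in a fixed volume \cite{BN,HW}. We know of no exact result for an infinite system swept through its spinodal, which is where the fixed point is supposed to act.

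Here we obtain such a result in the three physical dimensions, with no expansion in $6-d$. We find the coercive field through the whole crossover from mean-field to activated behavior, and for rates arbitrarily far below the one at which the fixed point should take over. The answer reverses the conclusion of Ref.~\cite{Z12} at weak noise: a real fluctuation somewhere in the sample ends the metastable state before the scale $l_s$ comes into play. Three physical ingredients are known. They are the barrier near the spinodal \cite{KU}, its relation to the Ginzburg criterion \cite{Binder}, and the counting of droplets in a space-time cone \cite{DS}. What is new is the scaling law for the driven system and its proof.

We first specify the model. On $\mathbb Z^d$ take
\[
{\cal H}=\sum_i\Big[\tfrac12r\phi_i^2+\tfrac1{4!}g\phi_i^4+\tfrac12J(\nabla\phi_i)^2-H\phi_i\Big],\qquad r<0,
\]
with relaxational Langevin dynamics. The negative phase has its mean-field spinodal at $M_s=-(2|r|/g)^{1/2}$ and $H_s=rM_s+gM_s^3/6$. Put $\phi=M_s+2Ju/(g|M_s|)$ and rescale time, field and noise. With no term dropped, the dynamics becomes
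\begin{equation}
du_i=(\Delta u_i+h+u_i^2-\lambda u_i^3)\,dt+\sqrt{2T}\,dB_i,\qquad h=Rt. \label{model}
\end{equation}
Here $h\propto H-H_s$, $\lambda=J/(3|r|)$ is fixed, and the $B_i$ are independent Brownian motions. The sweep starts at a fixed negative $h$, from any configuration with values in a fixed compact subinterval of $(-\infty,0)$. At $h=0$ the new phase is $u=1/\lambda$. The coercive field $h_c$ is the first field at which $\langle\phi_0\rangle=0$, that is, $\langle u_0\rangle=1/(3\lambda)$.

The scaling function comes from a deterministic problem on $\mathbb R^d$. With $D=\partial_s-\Delta$, consider
\begin{equation}
DU=y+\rho s+U^2+j(s,z),\qquad I(j)=\frac14\int j^2\,ds\,d^dz. \label{ctrl}
\end{equation}
For $j=0$ its metastable solution is
\begin{equation}
U^0(s)=\rho^{1/3}\,\frac{{\rm Ai}'}{\rm Ai}\Big(-\frac{y+\rho s}{\rho^{2/3}}\Big), \label{airy}
\end{equation}
to be read as $-\sqrt{|y|}$ when $\rho=0$ and $y<0$. For $\rho>0$ it diverges at $y+\rho s=\omega\rho^{2/3}$, where $-\omega=-2.338\ldots$ is the first zero of Ai. For smooth, compactly supported $j$, take the solution that equals $U^0$ before $j$ acts. Let $E(\rho,y)$ be the infimum of $I(j)$ over those $j$ for which it blows up by $s=0$. Rescaling gives $E(\rho,y)=\rho^{(6-d)/6}E(1,y\rho^{-2/3})$. We define
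\begin{equation}
Y(x)=\sup\{y:E(1,y)>x\},\qquad A_d=\frac{2^{(6-d)/2}}6\int Q^3,
\end{equation}
where $Q$ is the least-energy positive solution of $-\Delta Q+Q=Q^2$. Both depend on $d$ alone. For example, $Q=\frac32{\rm sech}^2(z/2)$ gives $A_1=24\sqrt2/5$.

To state the result, put
\begin{gather}
L=\ln\frac1R,\qquad m=\max\big\{R^{1/6},(TL)^{1/(6-d)}\big\},\qquad N=\Big(\frac{m^4}R\Big)^{d+1}m^{d+2},\\
G(m)=\int_{[-\pi,\pi]^d}\frac{d^dk}{(2\pi)^d}\,\frac1{m^2+2\sum_l(1-\cos k_l)},\\
h_*=-TG(m)+R^{2/3}\,Y\Big(\frac{T\ln N}{R^{(6-d)/6}}\Big). \label{main}
\end{gather}
The length $1/m$ is the size of the decisive fluctuation. The number $N$ counts correlation cells in the space-time cone from which a front can reach a given site.

\medskip\noindent{\bf Theorem.} {\it Let $d\le3$ and fix $\varepsilon>0$. The following hold as $R\to0$ and $TL\to0$, with no other relation between $T$ and $R$.

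(a) Up to the field $h=h_*-\varepsilon m^4$ one has $\langle u_0\rangle\le o(1)$. At that field the average of $u$ over a cube of side $1/m$ is, in probability,
\[
R^{1/3}\,\frac{{\rm Ai}'}{\rm Ai}\Big(-\frac{h+TG(m)}{R^{2/3}}\Big)+o(m^2).
\]

(b) At $h=h_*+\varepsilon m^4$, $u_0\to1/\lambda$ in probability and in mean.

Hence $h_c=h_*+o(m^4)$. The function $Y$ is continuous, nonincreasing and concave in $\sqrt x$. It satisfies $Y(0)=\omega$ and $Y(x)\sim-(x/A_d)^{4/(6-d)}$ as $x\to\infty$.}\medskip

We begin the proof by passing to a finite system and to natural units. Equation~(\ref{model}) is well posed \cite{DR}. Its second moments are uniformly bounded while $h$ is bounded. For a given noise it preserves the order of initial data and of fields.

Suppose two solutions share the noise, the initial data and the field in a cube of half-side $n$, for a time $\tau$. The derivative of $u^2-\lambda u^3$ is at most $1/(3\lambda)$, and a walk from the inner half of the cube needs $n/2$ jumps to leave it. The Feynman--Kac formula then gives, in the inner half,
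\begin{equation}
\langle|u_i-u_i'|\rangle\le Ce^{C\tau-n/2}. \label{cone}
\end{equation}
The sweep lasts a time $O(1/R)$, so we may work on a torus of side $\lceil R^{-2}\rceil$.

Set $s=m^2t$, $z=mi$ and $U=u/m^2$. The lattice spacing becomes $a=m$, and the parameters become
\begin{equation}
\rho=\frac R{m^6}\le1,\qquad\theta=\frac T{m^{6-d}}\le\frac1L,\qquad x=\theta\ln N,\qquad\eta=\frac{h+TG(m)}{m^4}, \label{par}
\end{equation}
with $d\eta/ds=\rho$. From $N=\rho^{-d-1}a^{-d}$ and $R=\rho a^6$ we get $dL/6\le\ln N\le(d+1)L$. Also $\theta L=1$ whenever $\rho<1$. It thus suffices to treat sequences along which $(\rho,x)\to(\rho_0,x_0)\ne(0,0)$. The field $h_*$ corresponds to $\eta=\rho^{2/3}Y(x\rho^{-(6-d)/6})$. We show below that this has a limit, which we call $y_*$.

Following Da Prato and Debussche \cite{DPD}, write $U=X+V$. Here $X$ is the stationary solution of $(D+1)X=\sqrt{2\theta}\,\xi$, and $\xi$ is the rescaled white noise. Its variance is $TG(m)/m^4$, up to an exponentially small torus correction that we absorb in $\zeta$ below. Then
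\begin{equation}
DV=\eta+\zeta+2XV+V^2-\lambda a^2(X+V)^3,\qquad\zeta=X+X^2-\langle X^2\rangle. \label{V}
\end{equation}
Equation~(\ref{ctrl}) has the same form, with $a=0$, $X=(D+1)^{-1}j$ and $\zeta=X+X^2$.

Let $P_t=e^{t\Delta}$ and $\|f\|_{-\alpha}=\sup_{0<t\le1}t^{\alpha/2}\|P_tf\|_\infty$. Let $\|f\|_\beta$ be the H\"older norm, including the supremum. Fix $\alpha=3/5$, $\beta=4/5$ and $\gamma=11/10$. We shall study Eq.~(\ref{V}) under the hypothesis that, at all times,
\begin{equation}
\|X\|_{-\alpha}+\|\zeta\|_{-\gamma}+a^{1/2}\|X\|_\infty\le B. \label{B}
\end{equation}
For $a=0$ the last term is absent, and $B$ depends only on a bound for $I(j)$. Indeed, $\|X\|_{H^1}^2\le CI(j)$ and $H^1\subset L^6$ for $d\le3$.

Next we establish four deterministic properties of Eq.~(\ref{V}) under hypothesis~(\ref{B}).

\medskip\noindent{\bf (A)} {\it Consider solutions for which $V$ and $\eta$ are uniformly bounded on compact time intervals, $a\to0$, and $X,\zeta,\eta$ converge as distributions. A subsequence converges locally uniformly to a solution of the limiting equation with $a=0$.}\medskip

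Uniformly in $a$,
\begin{equation}
\|P_tf\|_\beta\le C\min(t,1)^{-19/20}\|f\|_{-\gamma},\qquad\|XV\|_{-\alpha}\le C\|X\|_{-\alpha}\|V\|_\beta. \label{sch}
\end{equation}
The first bound follows from $\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty$. For the second we telescope as in Ref.~\cite{OW}, with $t_n=2^{-n}t$:
\[
P_t(VX)=VP_tX+\sum_{n\ge0}P_{t-t_n}\big[P_{t_{n+1}}(VP_{t_{n+1}}X)-VP_{t_n}X\big].
\]
The heat kernel has second moment $2dt$, so the $n$th bracket is at most $Ct_n^{(\beta-\alpha)/2}\|V\|_\beta\|X\|_{-\alpha}$. The sum converges for any $\alpha<\beta$.

The last term of Eq.~(\ref{V}) is $O(a^{1/2})$ for bounded $V$. Duhamel's formula and the singular Gronwall inequality \cite{Henry} now bound $\|V\|_\beta$ and give equicontinuity in time. For $\alpha<\alpha'<\beta$ one has $\|X-P_\sigma X\|_{-\alpha'}\le C\sigma^{(\alpha'-\alpha)/2}$. Thus $VP_\sigma X$ approximates $VX$ uniformly along the sequence, and the product passes to the limit. This proves (A).

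The same estimates apply if $V^2$ is replaced by $\min(V^2,K^2)$. Solutions of this truncated equation are subsolutions of Eq.~(\ref{V}). With bounded H\"older initial data and small $a$, they are automatically bounded on finite time intervals.

\medskip\noindent{\bf (B)} {\it For $k\ge k_0(B)$, the solution of $(D-2X+k)q=f$ with constant initial value $q_0$ at $s_0$ obeys}
\begin{equation}
\|q(s)\|_\infty\le2|q_0|e^{-(s-s_0)}+Ck^{-1/20}\sup_{s'\le s}e^{-(s-s')}\|f(s')\|_{-\gamma}. \label{lin}
\end{equation}
{\it Moreover, let $V(s_0)\ge-|q_0|$, let $a$ be small, and let $\eta$ be uniform in space and bounded above, with $|\dot\eta|\le1$. Then}
\begin{equation}
V(s)\ge-C(1+|\eta(s)|)-2|q_0|e^{-(s-s_0)}. \label{low}
\end{equation}

In Duhamel's formula for $e^{s}\|q(s)\|_\beta$, the kernel $e^{-(k-1)t}\min(t,1)^{-19/20}$ has mass $O(k^{-1/20})$. For large $k$ the term $2Xq$ is therefore absorbed by Eq.~(\ref{sch}), which proves Eq.~(\ref{lin}).

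Now take $f=\eta+\zeta-k^2/4-1$ and initial value $-|q_0|$. The linear flow preserves order, so $q$ is bounded above by a constant. Hence $\lambda a^2(X+q)^3\le1$. Since $q^2\ge-kq-k^2/4$, the function $q$ is a subsolution of Eq.~(\ref{V}), and Eq.~(\ref{low}) follows. In our applications the last term of Eq.~(\ref{low}) is negligible. On the lattice $|q_0|=O(a^{-2})$ while $s-s_0\ge cm^2/R\ge ca^{-4}$. For $a=0$ we let $s_0\to-\infty$.

\medskip\noindent{\bf (C)} {\it There are positive constants $\ell$, $K_1(B)$ and $b(B)$ with the following property. Let $|\eta|\le B$ and $V\ge-B$ during the times concerned, and let $K_1\le K\le b/a^2$. Suppose that $V(s)\ge K$ on a ball of radius $5\ell K^{-1/2}$. Then within a time $3/(2K)$, $V$ exceeds $b/a^2$ on a ball of radius $\ell K^{-1/2}$. If $a=0$, it blows up within that time.}\medskip

We claim that $V(s)\ge K$ on the ball of radius $\ell K^{-1/2}$ about $z$ implies $V(s+3/(4K),z)\ge2K$. Measure $V$ and $X$ in units of $K$, time in units of $1/K$, and length in units of $K^{-1/2}$. Equation~(\ref{V}) keeps its form, with spacing $aK^{1/2}$. As $K\to\infty$, the field $\eta$ and the left side of Eq.~(\ref{B}) tend to zero.

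If the claim were false, it would fail along a sequence with $K\to\infty$ and $a^2K\to0$. Bound $V$ from below by the solution with nonlinearity $\min(V^2,25)$ and a Lipschitz initial value equal to $1$ within radius $\ell-1$ and to $-B/K$ beyond $\ell$. By (A), this converges to a solution of $DV=\min(V^2,25)$. As $\ell\to\infty$, its central value at time $3/4$ tends to the uniform value $1/(1-3/4)=4$. Fixing $\ell$ so that it exceeds $3$ gives a contradiction.

Now apply the claim at the levels $2^nK$. The times add up to at most $3/(2K)$, and the losses of radius to less than $4\ell K^{-1/2}$. This proves (C).

\medskip\noindent{\bf (D)} {\it Let $a=0$, with $|\eta|\le B$ and $V\ge-B$ on $[s_1-1,s_1]$. If $\sup V(s_1)$ exceeds a constant depending on $B$, then at some time in this interval $V\ge2K$ on a ball of radius $6\ell K^{-1/2}$, for some $K\ge\frac14\sup V(s_1)$.}\medskip

We use the theorem that every positive classical solution of $DV=V^2$ on $(-\infty,0)\times\mathbb R^d$, $d<6$, is independent of $z$ \cite{Quittner,MZ}. We combine it with a doubling argument \cite{PQS}. Let $M(s)=\sup V(s)$, and let $s'$ maximize $(s-s_1+1)M(s)$. Then $M'=M(s')\ge M(s_1)$. Also $M\le2M'$ on a preceding interval of length at least $M(s_1)/(2M')$.

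Rescale by $M'$ about a point where $V(s')\ge3M'/4$. If (D) failed along a sequence with $M(s_1)\to\infty$, then (A) would give a solution of $DV=V^2$ for all $s\le0$, with $0\le V\le2$ and $V(0,0)\ge3/4$. It is positive by the maximum principle, and hence uniform in space. So eventually $V(s')\ge M'/2$ on a ball of radius $12\ell M'^{-1/2}$. This is (D) with $K=M'/4$.

Together, (C) and (D) have two consequences for $a=0$. A solution that survives for a further time $\delta$ satisfies $V\le K_0(B,\delta)$. Also, every blow-up is preceded by the plateau in (D), with $K$ as large as we please. Blow-up therefore persists, at a nearby time, under small changes of the field and of the initial value.

We can now derive the properties of $Y$. For $\rho=0$, the function $q=U+\sqrt{|y|}$ follows the forced gradient flow of
\[
F[q]=\int\big(\tfrac12|\nabla q|^2+\tfrac12\mu^2q^2-\tfrac13q^3\big),\qquad\mu^2=2\sqrt{|y|}.
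\]
Its critical droplet $Q_\mu=\mu^2Q(\mu z)$ has $F[Q_\mu]=A_d|y|^{(6-d)/4}$. This is the minimum of $F$ over nonzero $q$ with $\int(|\nabla q|^2+\mu^2q^2-q^3)=0$. The set $F<F[Q_\mu]$ thus splits into two open parts of $H^1$ \cite{PS}. The part containing $0$ is bounded in $H^1$, which excludes blow-up for $d\le3$. In the other part the unforced flow has $\frac12\frac d{ds}\|q\|_2^2\ge3(F[Q_\mu]-F[q])$, and it blows up by Levine's concavity argument \cite{Levine}.

Since $dF/ds\le\frac14\|j\|_2^2$, leaving the first part costs at least $F[Q_\mu]$. Conversely, the relaxation of $(1-\epsilon)Q_\mu$ to zero, run backwards, costs less than $F[Q_\mu]$ \cite{FJL}. Joining this path to $q=0$ in a finite time has arbitrarily small cost. A linear passage on to $(1+\epsilon)Q_\mu$ costs $O(\epsilon^2)$ and ends in the second part. The end point depends continuously in $H^1$ on $j\in L^2$, so $j$ may be taken smooth and compactly supported. Hence
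\begin{equation}
E(0,y)=A_d|y|^{(6-d)/4}. \label{stat}
\end{equation}
For $y<0$, comparison gives $E(\rho,y)\ge E(0,y)$. Persistence of blow-up gives $\limsup_{\rho\to0}E(\rho,y)\le E(0,y)$. By scaling, $E(1,y)\sim A_d|y|^{(6-d)/4}$ as $y\to-\infty$.

The function $E(1,y)$ is nonincreasing, since raising $y$ only postpones the final time. It is positive for $y<\omega$. Indeed, $q=U-U^0$ obeys
\[
\tfrac d{ds}\|q\|_{H^1}^2\le(4U^0+C)\|q\|_{H^1}^2+C\|q\|_{H^1}^4+C\|j\|_2^2,
\]
and $U^0\to-\infty$ in the past, so a small action keeps $q$ small.

Next, $\sqrt{E(1,y)}$ is concave for $y<\omega$. Suppose $\sqrt{I(j)}$ is below the mean of its values at $y_1$ and $y_2$. Then $j$ is the mean of two multiples of itself that cause no blow-up at $y_1$ and $y_2$ respectively. The mean of the two solutions is a supersolution at $(y_1+y_2)/2$, because $U^2$ is convex.

It follows that $E(1,y)$ is continuous and strictly decreasing for $y<\omega$, and $Y$ has the stated properties. The limit $y_*$ therefore exists, and it equals $-(x_0/A_d)^{4/(6-d)}$ if $\rho_0=0$. For $y<y_*$ we have $E(\rho_0,y)>x_0$. For $y>y_*$, with $y<0$ if $\rho_0=0$, blow-up by $s=0$ is caused either by $j=0$ or by some $j$ with $I(j)<x_0$.

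Having dealt with the deterministic equation, we turn to the noise. The next statement says that the fluctuations present in a large volume look locally like forcings of limited action.

\medskip\noindent{\bf (E)} {\it There are constants $B$ and $x_1$, and events of probability tending to one, on which Eq.~(\ref{B}) holds throughout the sweep. Take any sequence of samples from these events, and move the origin to any sequence of space-time points. Along a subsequence, $X\to X_\infty=(D+1)^{-1}j$ and $\zeta\to X_\infty+X_\infty^2$, where $I(j)\le x_1$. If the points lie in a prescribed set of $N^{1+o(1)}$ unit cells, then $I(j)\le x_0$. For a single prescribed point, $j=0$.}\medskip

At equal times $X$ has spectrum $\theta/(1+\hat k^2)$, where the lattice symbol $\hat k^2$ is comparable to $k^2$. Write $[f]=f-\langle f\rangle$. For $d\le3$ and $0<t,\sigma\le1$,
\begin{align*}
\langle(P_tX)^2\rangle&\le C\theta(t+a^2)^{-1/2},\\
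\langle(P_\sigma X(s)-P_\sigma X(s'))^2\rangle&\le C\theta\sigma^{-3/2}|s-s'|,\\
\big\langle(P_t[X^2-(P_\sigma X)^2])^2\big\rangle&\le C\theta^2\sigma^{1/10}t^{-11/10}.
\end{align*}
The first two are direct Fourier integrals, and the first also holds at $t=0$. For the third, Wick's theorem and $(1-e^{-w})^2\le w^{1/10}$ bound the spectrum of the bracket by $C\theta^2\sigma^{1/10}(1+|k|)^{-4/5}$. This is then integrated against $e^{-2t\hat k^2}$.

A Gaussian polynomial of degree $p\le2$ exceeds $(C'L)^{p/2}$ times its root mean square with probability at most $CR^{cC'}$ \cite{Janson}. We sum this over all sites, over dyadic $t\ge R^{10}$ and $\sigma\ge a^2$, and over times and pairs of times on a grid of mesh $R^{10}$. The number of terms is a power of $1/R$. Smaller $t$ is covered by the bound on $\|X\|_\infty$. Between grid times $X$ changes by less than $R^4$, with probability tending to one. Using $\theta L\le1$ and taking $C'$ large, we obtain Eq.~(\ref{B}) together with
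\begin{equation}
\big\|[X^2-(P_\sigma X)^2]\big\|_{-\gamma}\le B\sigma^{1/20},\qquad
\|P_\sigma X(s)-P_\sigma X(s')\|_\infty\le B\sigma^{-1}|s-s'|^{1/2}+R. \label{reg}
\end{equation}
Thus every $P_\sigma X$ converges locally uniformly along a subsequence, and $\sqrt{2\theta}\,\xi$ converges to the distribution $j=(D+1)X_\infty$.

For a test function $\psi$, the variable $\int\sqrt{2\theta}\,\xi\psi$ is Gaussian with variance $2\theta\|\psi\|_2^2(1+o(1))$. It exceeds $2\sqrt{x'}\|\psi\|_2$ with probability at most $e^{-(x'-o(1))/\theta}$. If $x'>x_0$, the sum over $N^{1+o(1)}$ translates of $\psi$ tends to zero, because $\theta\ln N\to x_0$ and $1/\theta\ge L$. A diagonal choice over a countable dense set of $\psi$, and over $x'\downarrow x_0$, gives $I(j)\le x_0$. The whole sweep contains at most $R^{-C}$ cells, which gives $x_1$. A single cell gives $j=0$.

Finally, $X_\infty$ is now bounded in $H^1$, and $\langle(P_\sigma X)^2\rangle\to0$ for fixed $\sigma$. Letting $\sigma\to0$ in the first bound of Eq.~(\ref{reg}) identifies the limit of $\zeta$. This proves (E).

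Our main task is now to show that the metastable state survives up to $\eta=y$ for every $y<y_*$. The difficulty is that a local limit might have been resting on a critical droplet since the remote past. We exclude this by monitoring the response to a small extra field.

Choose $\delta>0$ with $E(\rho_0,y+2\delta)>x_0$. Consider Eq.~(\ref{ctrl}) with $\rho=\rho_0$, with $y+\delta$ in place of $y$, and with any $j\in L^2$ such that $I(j)\le x_0$. It has a solution $W$ for $s\le0$ which obeys
\begin{equation}
W-X_\infty\ge-C(1+|s|),\qquad W-X_\infty\le K_0\ \text{ at }s=0, \label{W}
\end{equation}
with constants independent of $j$. To construct it, approximate $j$ by smooth forcings of action below $E(\rho_0,y+2\delta)$. Their solutions survive until $s=\delta$. They are bounded above by (C) and (D), and below by (B), so (A) gives a limit.

Next fix a large $k$ with $-k^2<y$ and $E(0,-k^2+2\delta)>x_1$, which is possible by Eq.~(\ref{stat}). The same construction applies to the constant field $-k^2+\delta$ and to $I(j)\le x_1$. We take $C$ and $K_0$ large enough for both cases.

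Let $\Lambda$ be the cube about the origin with a half-side of $Lm^4/R$ lattice sites. Outside $\Lambda$, replace $\eta$ by $\min(\eta,-k^2)$. This alters the field only during an unscaled time $O(m^4/R)$. By Eq.~(\ref{cone}), it changes $u$ by $o(m^2)$ in mean within a distance $1/m$ of the origin. During this time $\Lambda$ comprises $N^{1+o(1)}$ unit cells.

Let $V$ be the modified solution. Let $V'$ be the solution with the same data and noise and with the field raised by $\nu^2$, where $\nu$ is a small constant. Put $w=V'-V\ge0$. We stop at the first time at which $V=K_0+1$ or $w=\nu$ somewhere on the torus. We claim that on the events of (E), for small $m$, no stop occurs while $\eta\le y$.

First consider the times with $\eta\le-k^2$. Let $q$ solve $(D-2X+k)q=\zeta-kX$ with zero initial value. By Eq.~(\ref{lin}), $|q|\le Ck^{19/20}\le k/4$. Substitution shows that $q-k/2$ is a supersolution of Eq.~(\ref{V}) whenever the field is at most $-k^2/4-q^2-o(1)$. This holds for both solutions, and both start below $-k/2$. Hence $V\le V'\le-k/4$. The cubic term is monotone, so $Dw\le\nu^2+(2X-k/2)w$. Equation~(\ref{lin}) then gives $w\le C\nu^2<\nu$, and there is no stop at this stage.

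Suppose that a stop occurs later along some sequence of samples, and move the origin to the stopping point. Before the stop, $V$ and $V'$ are bounded above by $K_0+2$. By Eq.~(\ref{low}), applied to the lower field $\min(\eta,-k^2)$, they are bounded below by $-C(1+|s|)$, with $C$ independent of $\nu$. By (A) and (E), a subsequence converges for $s\le0$ to solutions $U$ and $U+w$. These have a common forcing $j$, and $0\le w\le\nu$.

If the stopping points stay within a bounded distance of $\Lambda$, then $I(j)\le x_0$ and the limiting field is at most $y+\rho_0s$. Otherwise $I(j)\le x_1$ and the limiting field is at most $-k^2$. In either case we have the corresponding $W$, and
\begin{equation}
(D-2U)(W-U)\ge\delta,\qquad\nu^2\le(D-2U)w=w^2+\nu^2\le2\nu^2. \label{two}
\end{equation}

The operator $D-2U$ has a positive propagator $\Pi(s,s')$ on bounded functions, since $U$ is bounded in $L^6+L^\infty$ locally in time. The second relation and $0\le w\le\nu$ give $\int_{-\infty}^s\Pi(s,s')1\,ds'\le1/\nu$ everywhere. Applying this twice gives
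\[
\int_{-\infty}^0|s'|\,\Pi(0,s')1\,ds'\le\nu^{-2}.
\]
At each point, therefore, $(1+|s'|)\Pi(0,s')1\to0$ along some sequence $s'\to-\infty$.

By Eqs.~(\ref{W}) and (\ref{two}), the function $W-U-\delta w/(2\nu^2)$ is a supersolution for $D-2U$ and is at least $-C(1+|s|)$. It is consequently nonnegative at $s=0$. At the stopping point this yields
\[
V\le K_0,\qquad w\le2\nu^2(K_0+C)/\delta<\nu,
\]
provided $\nu$ was chosen small enough. This contradicts the stopping rule and proves the claim.

It follows that $u\le m^2(X+K_0+1)=o(1)$ up to $\eta=y$, with probability tending to one. With the moment bound, this gives the first assertion of (a).

For the second assertion, take the local limit at the origin and at the time named in (a). Now $j=0$, and the limiting field is $y+\rho_0s$ with $y=y_*-\varepsilon$. The argument just given, with $W=U^0$ and $\delta=0$, shows that $U\le U^0$ at $s=0$. Conversely, $(D-2U^0)(U-U^0)\ge0$. Here $U-U^0\ge-C(1+|s|)$, and $U^0$ is below a negative constant in the remote past, so $U\ge U^0$. Thus $V(0,z)\to U^0(0)$ locally uniformly, while the average of $X$ over a unit cube tends to zero. This proves (a).

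It remains to show that the jump does occur. We return to the unmodified field. Take $y>y_*$, with $y<0$ if $\rho_0=0$. Choose a smooth, compactly supported $j$, with $I(j)<x_0$ or $j=0$, that causes blow-up by $s=0$. We first find a copy of $j$ in the noise.

Fix test functions $\psi_1,\dots,\psi_p$, and ask that $|\int(\sqrt{2\theta}\,\xi-j)\psi_l|\le1/p$ for each $l$. This event is the translate by $j$ of a symmetric event whose probability tends to one. By the Cameron--Martin formula and Jensen's inequality, its probability is at least $\frac12e^{-(I(j)+o(1))/\theta}$. For $j=0$ its probability tends to one.

Consider translates centered within $m^4/(RL)$ lattice sites of the origin, at times with $y\le\eta\le y+\varepsilon$. Among them, $N^{1-o(1)}$ have disjoint supports and are therefore independent. When $I(j)<x_0$ the expected number of successes diverges, so at least one occurs with probability tending to one. Let $p\to\infty$ slowly through a dense family of test functions. We obtain centers at which the local limit in (E) is exactly $j$.

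By (D), the limiting solution has $V\ge2K$ on a ball of radius $6\ell K^{-1/2}$ at some time $s'<0$. We may take $K\ge K_1$ and $3/(2K)<\varepsilon$. Start the limiting equation instead at $s=-S$, from the constant $-C(1+|y|+S)$, which lies below $U^0$ and below the bound~(\ref{low}). The uniform solution approaches $U^0$ exponentially fast. For large $S$ we therefore still have $V(s')\ge3K/2$ on the ball.

Truncate the square at a level above the largest $|V|$ that this solution attains before $s'$. The truncated lattice equation, with the same initial value and with field $y+\rho s$, gives a lower bound for the true $V$. It converges to this solution by (A) and uniqueness. Hence the true $V$ satisfies the hypothesis of (C). Before $\eta=y+2\varepsilon$, we thus have $v=m^2V\ge b$ on a cube whose side, in lattice sites, tends to infinity. We may assume $b<1/\lambda$.

In the original units, $v$ obeys $\partial_tv=\Delta v+v^2-\lambda v^3+o(1)$ uniformly, because $m^2\|X\|_\infty\le Bm^{3/2}$. Moreover $-o(1)\le v\le1/\lambda+o(1)$, by Eq.~(\ref{low}) and comparison with constants.

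Drop the error terms for a moment, and fix a small $\epsilon>0$. We claim that there is a $t_1$ with the following property. If $v\ge b$ on a cube of large enough half-side $n$, then $v\ge1/\lambda-\epsilon$ on the cube of half-side $n+1$ at all times $t_1\le t\le2t_1$ later.

To see this, choose $t_2$ so that the uniform equation carries $2^{-d-1}b$ above $1/\lambda-\epsilon/2$ in time $t_2$. By Eq.~(\ref{cone}), a site then exceeds $1/\lambda-\epsilon$ after time $t_2$ if initially $v\ge2^{-d-1}b$ within some fixed distance $n_2$ of it. The reaction term is nonnegative, so $v(t)\ge P_tv(0)$. Take $t_3$ large, put $t_1=t_2+t_3$, and then take $n$ large. A walk started within $n_2+1$ of the cube lies in it with probability at least $2^{-d-1}$ at any time between $t_3$ and $2t_1$. This proves the claim.

By Gronwall's inequality the claim survives the $o(1)$ errors, with $2\epsilon$ in place of $\epsilon$, and it can be iterated. The new phase therefore spreads at a speed of at least $1/t_1$. While $\eta$ increases by a further $\varepsilon$, a time $\varepsilon m^4/R$ elapses. This far exceeds the time $O(m^4/(RL))$ needed to reach the origin. Since $y-y_*$ and $\varepsilon$ can be arbitrarily small, (b) follows, and the theorem is proved.

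We can now answer the question of the title. The flow of Ref.~\cite{Z12} becomes singular at the length $\xi$ for which the dimensionless coupling $T\xi^{6-d}$ is of order one. A sweep would probe this length at the rate $R_G=T^{6/(6-d)}$, so the imaginary fixed point should govern $R\ll R_G$. By Eq.~(\ref{par}), however, the coupling at the length $1/m$ of the actual transition is at most $1/\ln(1/R)$, whatever the rate. The two limits of Eq.~(\ref{main}) are
\begin{equation}
h_c+TG(m)\sim
\begin{cases}
\omega R^{2/3},&TL\ll R^{(6-d)/6},\\[2pt]
-(T\ln N/A_d)^{4/(6-d)},&TL\gg R^{(6-d)/6}.
\end{cases}\label{lim}
\end{equation}
In the second case the barrier at the moment of the transition is $T\ln N$, which is large compared with $T$. The crossover occurs at a rate that exceeds $R_G$ by a factor of order $[\ln(1/T)]^{6/(6-d)}$.

No choice of an effective spinodal restores a power law. For $R=T^\kappa$ with $\kappa>6/(6-d)$,
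\[
\ln N\sim\Big[(d+1)\kappa-\frac{5d+6}{6-d}\Big]\ln\frac1T.
\]
Take three such values $\kappa_1<\kappa_2<\kappa_3$, with coercive fields $h_1,h_2,h_3$. Their shifts $TG(m)$ differ by $O(Tm^{d-2})=o(m^4)$. Equation~(\ref{lim}) therefore gives a positive limit for $(h_3-h_2)/(h_2-h_1)$ as $T\to0$. Any law $h_c=h_s(T)+c(T)R^n$ with fixed $n>0$ gives the limit zero. This excludes the exponent of the imaginary fixed point, and every other positive exponent, for $R\ll R_G$.

To conclude, we have proved the scaling law~(\ref{main}) for a weakly noisy FOPT driven near its spinodal in $d\le3$. It is controlled by Gaussian fluctuations and a real least-action problem, and the metastable branch keeps its mean-field form until it is destroyed. The proof does not cover $d=4$ and $5$, where further renormalization is needed. Nor does it cover noise of order one, or couplings tuned with $R$ as in Ref.~\cite{Z24}. The imaginary fixed point retains its role for singularities at complex fields, but it does not control the real hysteresis in the regime treated here.

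\end{document}
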